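\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Heegaard Floer homology of broken fibrations\\ in non-extremal spin$^c$ structures}
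\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Lekili's isomorphism between quilted Floer homology and Heegaard Floer homology from the extremal spin$^c$ structures to the whole monotone and strongly negative ranges. The result holds for all fibrations, for all broken fibrations on manifolds with $b_1=1$, and for a suitable broken fibration in every primitive homotopy class. The main step identifies periodic Floer homology with the fixed point Floer homology of a symmetric product. This proves Salamon's conjecture in these ranges, for monotone perturbations and with $\Z_2$ coefficients.
\end{abstract}

\section{Introduction}

In this paper we compare two Floer theories of a closed oriented $3$--manifold $Y$. One is Heegaard Floer homology. The other is built from symmetric products of the fibres of a map $Y\to S^1$, following Salamon \cite{Sal}, Usher \cite{U2} and Perutz \cite{P1,P2}. Lekili \cite{Lek} identified the two in the extremal spin$^c$ structures, where the symmetric product of the smallest fibre is a point. Our subject is the case where it has positive dimension. All Floer groups have coefficients in $\Z_2$.

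A \emph{broken fibration} is a Morse function $f:Y\to S^1$ without local extrema. We assume that the fibres are connected and that the critical values are ordered as in \cite[\S2.1]{Lek}. Thus the genus falls from $g$ to $g-m$ along both arcs from the fibre $\Sigma=\Sigma_{\max}$ to the fibre $\Sigma_{\min}$. The two arcs give compression bodies, with vanishing cycles $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_m$ on $\Sigma$.

Choose a diffeomorphism between the compression bodies which is the identity on $\Sigma_{\min}$ and matches the handles in order. Let $\phi$ be its restriction to $\Sigma$. Then $Y$ is obtained from the mapping torus of $\phi$ by surgery on the $\alpha_i$ with the fibre framing. Let $K_1,\dots,K_m\subset Y$ be the cores of the surgery tori.

\begin{definition}
We say that $f$ has \emph{torsion cores} if $\phi$ can be chosen so that every $K_i$ is torsion in $H_1(Y;\Z)$.
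\end{definition}

The condition is empty for a fibration. It is automatic when $b_1(Y)=1$, because the $K_i$ are disjoint from $\Sigma$. In Proposition \ref{prop:cores} we show that it can always be achieved by one stabilization and some handle slides.

For a spin$^c$ structure $\s$, define integers $e$ and $d$ by
\[ 2e=\langle c_1(\s),[\Sigma]\rangle,\qquad d=e+g-1 .\]
The symmetric products attached to $\s$ run from $\sym^d(\Sigma)$ down to $\sym^{d-m}(\Sigma_{\min})$. The extremal case is $d=m$. The two ranges in which \cite{P1,Lek} control bubbling are
\[ \text{(P)}\quad d\geq g\quad\text{(monotone)},\qquad\qquad \text{(N)}\quad 2d<g\quad\text{(strongly negative)}.\]
The group $QFH'(Y,f,\s)$ of \cite{Lek} has a direct generalization to these ranges, given in Section \ref{sec:def}. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be a broken fibration with torsion cores, and let $\s$ be any spin$^c$ structure with $d>m$. Then, as vector spaces,
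\[ QFH'(Y,f,\s)\simeq HF^-(Y,\s)\ \text{ in case (P)},\qquad QFH'(Y,f,\s)\simeq HF^+(Y,\s)\ \text{ in case (N)}.\]
\end{theorem}

Here $HF^-$ is the uncompleted group, defined over $\Z_2[U]$. It is finite dimensional since $c_1(\s)$ is not torsion.

When $f$ is a fibration, $QFH'(Y,f,\s)=QFH(Y,f,\s)$ is the fixed point Floer homology of the map induced by the monodromy on $\sym^d(\Sigma)$. Our second main theorem compares this group with Hutchings' periodic Floer homology $HP$.

\begin{theorem}\label{main2}
Let $f$ be a fibration, $d\geq1$, and assume (P) or (N). Then $QFH(Y,f,\s)\simeq HP(Y,f,\s)$. For suitable choices the two chain complexes are equal.
\end{theorem}

\begin{corollary}[Salamon's conjecture, monotone case, mod $2$]\label{cor:sal}
Under the same hypotheses, the fixed point Floer homology of the induced map on $\sym^d(\Sigma)$, in the sector $\s$, is isomorphic to the monopole Floer homology of $(Y,\s)$ with the corresponding monotone perturbation.
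\end{corollary}

\begin{corollary}\label{cor:all}
For every $Y$ and every $\s$ with $c_1(\s)$ non-torsion, there is a broken fibration $f$ with $QFH'(Y,f,\s)\simeq HF^-(Y,\s)$.
\end{corollary}

Salamon's conjecture goes back to \cite{Sal}. Usher \cite[\S1.4]{U2} proposed the comparison with $HP$. He showed that the relevant maps of $\sym^d(\Sigma)$ converge in $C^0$ to the symmetrized monodromy. He also saw in an example that a doubled hyperbolic fixed point disappears under smoothing. To our knowledge the comparison has remained open for $d>1$, and no version of Theorem \ref{main} was known for broken fibrations outside the extremal case.

The correspondence between curves and sections of symmetric products that we use is due to Donaldson--Smith \cite{DS} and Usher \cite{U1}, in the setting of closed $4$--manifolds. The reduction of Theorem \ref{main} to fibrations is modelled on the large surgery formula \cite{OS2,Ras}.

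In Section \ref{sec:sym} we construct an explicit smoothing of the symmetrized flow of a fibration. In Section \ref{sec:iso} we use it to prove Theorem \ref{main2}. In Section \ref{sec:broken} we trade a pair of critical points for a high power of a Dehn twist, and prove Theorem \ref{main}. Section \ref{sec:disc} lists what is left open. We begin by recalling the theories involved.

\subsection{Periodic Floer homology}\label{sec:pfh}

Let $f$ be a fibration with vertical tangent bundle $E$. Write $\s=\s_E+PD(\Gamma)$, where $\s_E$ is the spin$^c$ structure of $E$. Then $c_1(\s)=c_1(E)+2PD(\Gamma)$ and $\Gamma\cdot[\Sigma]=d$. For $e\neq0$, choose a closed $2$--form $\omega$ on $Y$, positive on the fibres, whose class is proportional to $c_1(\s)$. Let $R$ be the vector field with $\iota_R\omega=0$ and $dt(R)=1$, where $t$ is the coordinate on $S^1=\R/\Z$. Assume that its closed orbits are non-degenerate.

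An \emph{orbit set} is a finite set $\x=\{(\gamma,n_\gamma)\}$ of simple closed orbits with positive multiplicities and total class $\Gamma$. It is \emph{admissible} if $n_\gamma=1$ for all hyperbolic $\gamma$. A relative class $Z$ from $\x$ to $\y$ has the index
\[ I(Z)=c_{\mathfrak t}(Z)+Q_{\mathfrak t}(Z)+\sum_{\x}\sum_{k=1}^{n_\gamma}CZ_{\mathfrak t}(\gamma^k)-\sum_{\y}\sum_{k=1}^{n_\gamma}CZ_{\mathfrak t}(\gamma^k). \]
Here $\mathfrak t$ trivializes $E$ over the orbits, $c_{\mathfrak t}$ is the relative Chern number of $E$, and $Q_{\mathfrak t}$ is the relative self-intersection \cite{H1}. The index is additive, and $I(Z+[\Sigma])=I(Z)+2e$.

The complex for $HP(Y,f,\s)$ is generated by the admissible orbit sets. Its differential counts, modulo translation, the $J$--holomorphic currents in $\R\times Y$ with $I=1$, asymptotic to $\x$ as $s\to+\infty$ and to $\y$ as $s\to-\infty$. The structure $J$ is $\R$--invariant, is tamed by $ds\wedge dt+\omega$, sends $\del_s$ to $R$, and preserves $E$ along the orbits in question. It is taken from a residual subset $\mathcal J_1$ of such structures \cite[\S1.1]{LT}.

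We use three theorems.
\begin{itemize}
\item Lee and Taubes \cite[Theorem 1.1]{LT}: for $J\in\mathcal J_1$, the group $HP(Y,f,\s)$ is the monopole Floer cohomology of $(Y,\s)$ with a monotone perturbation, $c_+$ if $e<0$ and $c_-$ if $e>0$.
\item Kronheimer and Mrowka \cite[\S31.5]{KM}: the homology groups for $c_+$ and $c_-$ are the balanced ``to'' and ``from'' groups respectively.
\item Kutluhan, Lee and Taubes \cite[Main Theorem]{KLT}: these balanced groups are $HF^+(Y,\s)$ and $HF^-(Y,\s)$.
\end{itemize}
All of these groups are finitely generated, so over $\Z_2$ we obtain
\begin{equation}\label{eq:known}
HP(Y,f,\s)\simeq HF^+(Y,\s)\quad(e<0),\qquad HP(Y,f,\s)\simeq HF^-(Y,\s)\quad(e>0).
\end{equation}
The dimensions involved do not change if we reverse the orientation of $Y$ or conjugate $\s$, so conventions on these points play no role.

\subsection{Quilted Floer homology}\label{sec:def}

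Call a component of a space of paths or loops \emph{monotone} if area equals $\kappa$ times index on its fundamental group, where $\kappa$ is a constant with $\kappa e>0$.

\emph{Fibrations.} A complex structure $j$ on $E$ makes the fibrewise symmetric product $X=\sym^d_{S^1}(Y)$ a smooth bundle with a vertical complex structure $\jj$. Let $\Omega$ be a closed $2$--form on $X$ which is K\"ahler on the fibres, and let $\RR$ be its horizontal vector field. Sections of $X$ define $1$--cycles in $Y$. We require the components of sections of class $\Gamma$ to be monotone. Then $QFH(Y,f,\s)$ is generated by the closed orbits of $\RR$ of class $\Gamma$. After a generic perturbation, the differential counts the index one solutions of
\begin{equation}\label{eq:floer}
\del_su+\jj\,(\del_tu-\RR(u))=0 .
\end{equation}

\emph{Broken fibrations.} Let $\alpha$ be a non-separating curve on a surface $S$, and let $S_\alpha$ be the result of surgery on $\alpha$. Perutz \cite[\S\S2--3]{P1} considers the relative Hilbert scheme of a Lefschetz fibration with vanishing cycle $\alpha$. He uses K\"ahler forms in the class $\eta+\lambda\theta$ of \cite{Lek}, with $\lambda>0$ small. We need these properties of his construction.
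\begin{itemize}
\item[(V1)] The critical locus is $\sym^{n-1}(S_\alpha)$; the cycle map sends its point $D$ to the divisor $D+\text{node}$. The vanishing cycle is a coisotropic hypersurface $V\subset\sym^n(S)$, fibred in circles over the critical locus. The choices in the construction form a connected set.
\item[(V2)] In $H_1(\sym^nS)=H_1(S)$ the circles represent $[\alpha]$, and $\pi_1(V)$ maps onto $[\alpha]^\perp$. The class dual to $V$ is intersection with $\alpha$.
\item[(V3)] The monodromy is symplectically isotopic to the fibred Dehn twist $\tau_V$. The isotopy comes from deforming the connection near the critical locus to that of the model $(z_1,z_2)\mapsto z_1z_2$ in the normal directions.
\end{itemize}
Put $M=\sym^d(\Sigma)$. Iterating along each of the two arcs gives coisotropic submanifolds $C,C'\subset M$, both fibred over $\sym^{d-m}(\Sigma_{\min})$. Their fibre product is a Lagrangian submanifold $W\subset M^-\times M$.

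Suppose that $d>m$ and $d\geq2$. By (V1), a path from the diagonal to $W$ defines a $1$--chain $\Gamma$ in $Y$ whose boundary is the signed sum of the critical points. Let $v$ be the gradient of $f$. Twisting the spin$^c$ structure of $v$ by $PD(\Gamma)$ gives a spin$^c$ structure $\s(v,\Gamma)$ on $Y$. By (V2) and Mayer--Vietoris, the components of the path space form a torsor over $\ker(f_*:H_1(Y)\to\Z)$. So they correspond bijectively to the spin$^c$ structures with the given $e$.

Every disc with boundary on $W$ has the area and Maslov index of a sphere. If $d-m\geq2$, this holds because $\pi_1(W)$ injects into $\pi_1(M\times M)$, by (V2). If $d-m=1$, use the same degeneration for the last step on both sides, and let $W_0$ be the Lagrangian obtained by omitting that step. The boundary of the disc can be homotoped into the clean intersection $W\cap W_0$, and the previous case applies to $W_0$.

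It follows that, on the component $\s$, the homomorphism $\text{area}-\text{index}/2e$ depends only on the homology class of the boundary on the diagonal. We can therefore cancel it by flux. Let $L$ be the graph of a symplectomorphism isotopic to the identity, chosen to make this component monotone.

\begin{definition}
$QFH'(Y,f,\s)=HF(L,W;\s)$.
\end{definition}

For $m=0$ this is the group $QFH$ above. For $d=m$, the Lagrangian $W$ is a product of Heegaard tori and the same formula gives the group of \cite{Lek}. In general $W$ is the embedded composition of the correspondences defining Perutz's $QFH$. So $QFH'\simeq QFH$ wherever the composition theorem \cite{WW,LL} applies, as in \cite[\S4]{Lek}. We will not use this.

In case (P), bubbles have index at least $2e$. For $e=1$, the square of the differential is multiplication by a number independent of all choices, which is zero when $m=0$ \cite{Oh}. The proof of Theorem \ref{main} will show that it is zero for all $f$ with torsion cores.

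In case (N), simple spheres in $M$ have expected dimension at most $2d-6+2e\leq-6$. We take a product of generic almost complex structures on the two factors, which has no spheres. We then perturb it generically, by so little that no spheres appear below the relevant energy bound. Simple discs have expected dimension at most $2d-3+2e\leq-3$, so by \cite{Laz} there are no disc bubbles either.

Call Floer data \emph{regular} if the generators are non-degenerate, the solutions of index at most one are transversely cut out, and in case (N) there are no bubbles below the energy bound.

\begin{lemma}\label{lem:stable}
Monotone data which are $C^\infty$--close to regular monotone data define the same complex. Hence Floer homology is constant in connected families of monotone data, even if the symplectic class varies.
\end{lemma}

\begin{proof}
Monotonicity bounds the energy of index one solutions. By regularity, a sequence of them for converging data can neither break nor bubble. The implicit function theorem gives the first claim. The second follows from the first and the usual invariance under changes of Hamiltonian and almost complex structure.
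\end{proof}

So $QFH'$ does not depend on the choices in (V1). For a fibration, the allowed pairs $(\Omega,\kappa)$ form a convex set, so $QFH$ does not depend on $\Omega$ or on its K\"ahler class.

\section{Symmetric products of a fibration}\label{sec:sym}

In this section and the next, $f$ is a fibration, $d\geq1$, and (P) or (N) holds. We write $F_t$ for the fibres, $\zeta=s+it$ and $\delbar=\del_s+i\del_t$. We fix $p>2$.

\subsection{A standard almost complex structure}

A $C^1$--small Hamiltonian perturbation makes the return map linear near each orbit of period at most $d$, and creates no new such orbits. A simple orbit of period $q\leq d$ then has a closed neighbourhood, its \emph{tube}, with coordinates $(t+q,z)\sim(t,\varrho z)$ in which
\[ \omega=\tfrac i2\,dz\wedge d\bar z+dh\wedge dt .\]
For an elliptic orbit, $h=0$ and $\varrho$ is an irrational rotation. For a hyperbolic orbit, $h$ is a non-zero multiple of $\im z^2$ and $\varrho=\pm1$. A further perturbation off the tubes makes all orbits non-degenerate.

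We take $j$ to be standard in these coordinates. Let $J$ be the almost complex structure with $J\del_s=R$ and $J|_E=j$. For generic such $j$, Hutchings' index inequality and transversality theorem give the following (\cite[\S9]{H1}; compare \cite[Proposition 7.15]{HT}).
\begin{itemize}
\item[(H)] A $J$--holomorphic current without fibre components, between arbitrary orbit sets, has $I\geq0$. Equality holds only for unions of trivial cylinders. If $I=1$, the current is a disjoint union $C_0\sqcup C_1$, where $C_0$ consists of trivial cylinders with multiplicities and $C_1$ is a connected, embedded, regular curve of index one.
\end{itemize}
The fibres are $J$--holomorphic, so $J$ need not belong to $\mathcal J_1$. To compare, let $y$ be a $(0,1)$--form on $E$, extended by zero on $\del_s$ and $R$. Write $(j,y)$ for the almost complex structure whose $(1,0)$--forms are those of $j$ together with $d\zeta-y$. Every structure allowed in Section \ref{sec:pfh} has this form, and $\omega$ is non-negative on its complex lines.

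\begin{lemma}\label{lem:choice}
In case (N) we can choose $j$, and $y$ vanishing on the tubes, so that for all $t$:
\begin{itemize}
\item[(a)] $F_t$ has no non-constant meromorphic function of degree at most $d$;
\item[(b)] $[y_t]$ has non-zero image in $H^1(F_t;\mathcal O(D))$ for every effective divisor $D$ of degree at most $d$.
\end{itemize}
These conditions are open.
\end{lemma}

\begin{proof}
The curves violating (a) form a closed analytic subset of Teichm\"uller space, of complex dimension at most $2g+2d-5<3g-3$. Variations of $j$ off the tubes span its tangent space, so a generic path avoids this subset. The classes violating (b) form a closed cone in $H^1(F_t;\mathcal O)=\R^{2g}$, of real dimension at most $4d\leq2g-2$. A generic path of classes avoids these cones. Every class has a representative vanishing on the tubes.
\end{proof}

\begin{lemma}\label{lem:nofibre}
In case (N), let $J_k=(j_k,y_k)$ with $j_k\to j$. Suppose either that $y_k=0$, or that $y_k/\delta_k\to y$ for some positive $\delta_k\to0$. Let $\mathcal C_k$ be $J_k$--holomorphic currents of degree $d$, with bounded $\int\omega$ and no fibre components. Then no limit of translates of $\mathcal C_k$ contains a fibre.
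\end{lemma}

\begin{proof}
Put $\delta_k=0$ in the first case. Let $a_0$ be the area of a fibre, and let $\nu_k$ be the push-forward to $\R\times S^1$ of the measure $\omega|_{\mathcal C_k}$. Let $r_k$ be the infimum of the radii of discs with $\nu_k$--mass at least $a_0/2$. If a fibre appears in a limit, then $r_k\to0$. If $\delta_k=0$, then $\nu_k$ has no atoms and $r_k>0$.

Put $\ell_k=\max(r_k,\delta_k)$. Let $\zeta_k$ be the centre of a disc of radius $2\ell_k$ and mass at least $a_0/2$. Trivialize $Y$ near $\zeta_k$ by the flow of $R$, and rescale by $w=(\zeta-\zeta_k)/\ell_k$. Along a subsequence, $J_k$ converges to the structure on $\C\times F_t$, for some $t$, with $(1,0)$--form $dw-cy_t$, where $c=\lim\delta_k/\ell_k\in[0,1]$. This structure is integrable: $w'=w-c\varphi$ is holomorphic whenever $\varphi$ is a local $\delbar$--primitive of $y_t$. It compactifies to a ruled surface $\mathbb P^1\times F_t$ by adding a section $F_\infty$.

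Let $\omega_{FS}$ be an area form on $\mathbb P^1$. The form $\omega_{FS}+\Lambda\omega$ tames the rescaled structures for some fixed large $\Lambda$. For compactly supported $\chi(w)$, the integral of $\chi\,\omega_{FS}$ over $\mathcal C_k$ is $d\int\chi\,\omega_{FS}$. So the areas are uniformly bounded. By compactness for currents \cite[\S9]{H1}, a subsequence converges to a holomorphic curve in $\C\times F_t$ of finite area. By Bishop's theorem its closure is a compact curve, and its intersection number with $F_\infty$ is $d$.

The limit has positive $\omega$--mass, so some component $S$ has degree $n\geq1$ over $F_t$. It meets $F_\infty$ in a divisor $D$ of degree at most $d$. Locally $S$ is the zero set of a polynomial of degree $n$ in $w'$, whose leading coefficient has divisor $D$. Hence the symmetric functions of the $n$ values of $w'$ have poles bounded by $D$.

Let $\psi$ be the mean of the $n$ values of $w$. It is globally defined, and $\psi-c\varphi$ is locally a section of $\mathcal O(D)$. So $c[y_t]$ vanishes in $H^1(\mathcal O(D))$, and (b) gives $c=0$. Now $w'=w$ and $\ell_k=r_k$ for large $k$. By (a) the symmetric functions are constant, so $S=\{w_0\}\times F_t$. For large $k$, a disc of radius $r_k/2$ then has mass greater than $a_0/2$. This contradicts the definition of $r_k$.
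\end{proof}

\begin{proposition}\label{prop:J}
For $j$ satisfying (H), and in case (N) Lemma \ref{lem:choice}, there are finitely many $J$--holomorphic currents modulo translation which join admissible orbit sets, have $I=1$, and have no fibre components. Their count is the differential of a complex computing $HP(Y,f,\s)$. Moreover, $j$ can be chosen so that the projection of each $C_1$ to $\R\times S^1$ has only simple branch points.
\end{proposition}

\begin{proof}
Let $J_k\to J$, where $J_k$ either lies in $\mathcal J_1$ or is of the form $(j_k,0)$ and satisfies (H). In case (N), choose $J_k$ as in Lemma \ref{lem:nofibre}; this is possible because $\mathcal J_1$ is dense. Currents $\mathcal C_k$ as in the statement have bounded energy, so a subsequence converges to a broken $J$--holomorphic current. The limit contains no fibre. In case (N) this is Lemma \ref{lem:nofibre}. In case (P) a fibre would contribute $2e\geq2$ to $I$, while everything else contributes non-negatively. By (H), exactly one level is non-trivial.

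The compactness argument of \cite[\S9]{H1} (see also \cite[\S5.3]{H2}) now applies. The adjunction formula bounds the genus, and the partition conditions exclude branched covers of trivial cylinders. So the non-trivial components converge in the ordinary sense. The limit is regular, so for large $k$ the implicit function theorem gives a bijection between the currents for $J_k$ and those for $J$. Taking $J_k=J$ gives finiteness, and taking $J_k\in\mathcal J_1$ identifies the differential.

By the case $J_k=(j_k,0)$, the currents for a generic structure near $j$ are the deformations of those for $j$. Simple branching is an open condition. So for the last claim it suffices to deform one curve $C_1$ at a time.

Let $D^N$ be its normal Cauchy--Riemann operator. The curve leaves the tubes, since otherwise $\int_{C_1}\omega=0$. As in the proof of transversality, there is then an open set $\mathcal U\subset C_1$ such that every section compactly supported in $\mathcal U$ is the error term of a variation of $j$ off the tubes.

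There is a decaying normal section $\xi$, with $D^N\xi$ supported in $\mathcal U$, which vanishes to exactly first order at each branch point. To find it, cut off local solutions vanishing to first order, and correct them by a section vanishing to second order. The correction exists because, by unique continuation, no non-zero cokernel element of the operator on such sections vanishes on $\mathcal U$.

Deform $j$ with a parameter $\sigma$ so that $C_1$ has first variation $\xi$. At a branch point of degree $n\geq3$, the projection becomes $w^n+\sigma(a'+aw+O(w^2))+O(\sigma^2)$ with $a\neq0$. Its critical points satisfy $|w|^{n-1}\asymp|\sigma|$. There the second derivative $n(n-1)w^{n-2}+O(\sigma)$ is non-zero for small $\sigma\neq0$.
\end{proof}

We fix such a $j$ from now on.

\subsection{Currents and sections}

In a fibrewise holomorphic chart write $dz(R)=v(t,z)$. A local section $z(\zeta)$ of $\R\times Y$ is $J$--holomorphic if and only if $\delbar z=iv(t,z)$. Near a divisor, $X$ is a product of factors $\sym^n(\text{disc})$, with coordinates $p_k=\sum_a z_a^k$ for $1\leq k\leq n$. Moving every point by $R$ defines a \emph{continuous} vector field $\RR_0$ on $X$, with
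\[ dp_k(\RR_0)=k\sum_a z_a^{k-1}v(t,z_a).\]

\begin{lemma}\label{lem:taut}
Intersection with the fibres gives a bijection between
\begin{itemize}
\item $J$--holomorphic currents from $\x$ to $\y$ without fibre components, and
\item $W^{1,p}_{\rm loc}$ solutions of \eqref{eq:floer} for $\RR_0$ which converge uniformly to $\x$ and $\y$.
\end{itemize}
The closed orbits of $\RR_0$ of class $\Gamma$ are the orbit sets.
\end{lemma}

\begin{proof}
A current gives a continuous section which solves the equation off a finite set, and hence weakly everywhere.

Conversely, let $u$ be a solution. Let $\mathcal U$ be the open set on which $u(\zeta)$ has its maximal number of distinct points. On $\mathcal U$ these points are locally functions $z_a(\zeta)$ with constant multiplicities. The equation for $p_1$ gives $\delbar z_a=iv(t,z_a)$.

Near any $\zeta_0$, choose small discs around the points of $u(\zeta_0)$. On $\mathcal U$, let $\delta$ be the product of $z_a-z_b$ over the ordered pairs of distinct points in a common disc. Extended by zero, $\delta$ is continuous. Since $v$ is Lipschitz, $|\delbar\delta|\leq C|\delta|$ on $\mathcal U$. Choose a continuous $\varphi$ with $\delbar\varphi=\delbar\delta/\delta$ on $\mathcal U$. Then $e^{-\varphi}\delta$ is holomorphic where it is non-zero, hence everywhere by Rad\'o's theorem. So the complement of $\mathcal U$ is discrete.

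On each end, the tubes make $\delta$ a bounded section of a flat unitary line bundle over a half-cylinder. Let $n(s)$ count its zeros up to level $s$. The outward derivative of $\int\log|\delta|\,dt$ is at least $2\pi n(s)-C$. As $\delta$ is bounded, so is $n(s)$. Thus $u$ defines a finite covering of the complement of a finite set. It extends over the punctures to a holomorphic current, by removal of singularities.

The last claim is the case where $u$ is independent of $s$.
\end{proof}

Near an admissible orbit set, $\RR_0$ is smooth and linear in the coordinates $p_k$, and the orbit is non-degenerate. So a section $u$ of $\R\times X$ joining admissible orbit sets has a Floer index. It also defines a relative class $Z_u$ in $Y$.

\begin{lemma}\label{lem:index}
The Floer index of $u$ is $I(Z_u)$. For a loop $u$ of sections of class $\Gamma$, the index is $\langle c_1(\s),Z_u\rangle$.
\end{lemma}

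\begin{proof}
Deform the ends of $u$ so that each $(\gamma,n_\gamma)$ is replaced by $n_\gamma$ strands which are constant in the trivialization $\mathfrak t$. Make $u$ transverse to the discriminant $\Delta\subset X$. It then defines an embedded surface $S\subset\R\times Y$ whose boundary braids have zero writhe.

The Jacobian of $(z_a)\mapsto(p_k)$ is a multiple of the Vandermonde determinant. Hence
\[ (\det T^vX)^{2}\simeq(\operatorname{Nm}E)^{2}\otimes\mathcal O(\Delta), \]
where the fibre of $\operatorname{Nm}E$ at a divisor is the tensor product of the fibres of $E$ at its points. Relative to the framing induced by $\mathfrak t$, this bundle has degree $2c_{\mathfrak t}+\Delta\cdot u$ on $u$. The Vandermonde determinant of the strands is constant. So the framing extends over the deformation of the ends as the one given by the coordinates $p_k$ formed using $\mathfrak t$.

Along an orbit set, $T^vX$ is the sum over $\gamma$ and $1\leq k\leq n_\gamma$ of the push-forwards of $E^k|_\gamma$ under $\gamma\to S^1$. The linearized flow on $E^k|_\gamma$ has index $CZ_{\mathfrak t}(\gamma^k)$. Push-forward does not change this index when it is measured with the framing of $\det^2$. Indeed, push-forward preserves spectral flow, and for a small rotation both indices are $\pm1$ by conjugation symmetry. So the Floer index is $2c_{\mathfrak t}+\Delta\cdot u$ plus the Conley--Zehnder terms of $I$.

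To compute $Q_{\mathfrak t}$, push $S$ off along a vertical vector field which is $\mathfrak t$--constant at the ends, and constant and non-zero near the branch points. Its zeros contribute $c_{\mathfrak t}$. Near a branch point, $S=\{z^2=q(\zeta)\}$ meets its translate once, with the sign of the zero of $q$. Thus $Q_{\mathfrak t}=c_{\mathfrak t}+\Delta\cdot u$, as required.

For a loop, the same calculation in $S^1\times Y$ gives the index $c_1(E)[S]+S\cdot S$. Here $[S]=[S^1\times\Gamma]+Z_u$, so $S\cdot S=2\Gamma\cdot Z_u$.
\end{proof}

\subsection{Smoothing the symmetrized flow}

The next proposition is the main step of the argument. Fix a metric on $X$.

\begin{proposition}\label{prop:smooth}
For small $\eps>0$ there are closed $2$--forms $\Omega_\eps$ on $X$, K\"ahler on the fibres, whose horizontal vector fields $\RR_\eps$ have the following properties. The constants and neighbourhoods do not depend on $\eps$.
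\begin{itemize}
\item[(a)] $\Omega_\eps(\xi,\jj\xi)\geq c|\xi|^2$ for vertical $\xi$.
\item[(b)] $|\RR_\eps-\RR_0|\leq C\eps^{1/d}$.
\item[(c)] $\RR_\eps=\RR_0$ near the admissible orbit sets. These are the only closed orbits of $\RR_\eps$ of class $\Gamma$.
\item[(d)] $\Omega_\eps$ is monotone, and $|\int u^*\Omega_\eps|\leq C$ for all sections $u$ of index one.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Construction.} The universal divisor in $X\times_{S^1}Y$ is the zero set of a fibrewise holomorphic section $\sigma$ of a line bundle. In a local frame, $\sigma$ is the polynomial $P(z)=\prod_a(z-z_a)$. Choose a Hermitian metric, and a unitary connection $\nabla$ which is the Chern connection on each fibre over $S^1$. Consider the pairs $(D,z)$ with $D$ near an orbit set and $z$ near a point of that orbit set. On them we take the metric and connection to be trivial in the frame given by the tube. This is consistent because $|\varrho|=1$.

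Choose a smooth non-increasing $b:[0,\infty)\to[0,1]$ with $b(0)=1$, $b'<0$ on $[0,\frac12]$, and $b=0$ on $[1,\infty)$. Put
\[ b_\eps=b(|\sigma|^2/\eps^2),\qquad r_\eps=-b'(|\sigma|^2/\eps^2)/\pi\eps^2,\qquad \vartheta=\tfrac1{2\pi}\im(\nabla\sigma/\sigma).\]
Let $\Theta$ be the Chern form of $\nabla$, so that $d\vartheta=-\Theta$. The Thom form
\[ \Theta_\eps=\Theta+d\big((1-b_\eps)\vartheta\big)=b_\eps\Theta+\tfrac i2\,r_\eps\,\nabla\sigma\wedge\overline{\nabla\sigma} \]
is smooth and closed. Define $\Omega_\eps$ by integrating $\Theta_\eps\wedge\omega$ along the fibres of $X\times_{S^1}Y\to X$. It is closed, and of type $(1,1)$ on the fibres of $X$.

Lift a tangent vector $\xi$ of $X$ to $\wt\xi=(\xi,dt(\xi)R)$. These lifts annihilate $\omega$, so
\[ \Omega_\eps(\xi,\xi')=\int_{F_t}\Theta_\eps(\wt\xi,\wt\xi')\,\omega .\]
Put $\|\xi\|_\eps^2=\int_{F_t}r_\eps|\nabla_{\wt\xi}\sigma|^2\omega$. Since $|\sigma(D,z)|\geq c\operatorname{dist}(z,D)^d$, the set $\{|\sigma|\leq\eps\}\subset F_t$ has area $O(\eps^{2/d})$. Therefore
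\begin{equation}\label{eq:est}
|\Omega_\eps(\xi,\xi')|\leq\|\xi\|_\eps\|\xi'\|_\eps+C\eps^{2/d}|\xi||\xi'|,\qquad
\Omega_\eps(\xi,\jj\xi)=\|\xi\|_\eps^2+O(\eps^{2/d})|\xi|^2,
\end{equation}
the second formula being for vertical $\xi$.

(a) In a factor $\sym^n(\text{disc})$, a vertical vector is a variation $q$ of $P$, that is, a polynomial of degree less than $n$. On that disc $\nabla_{\wt\xi}\sigma=q+O(|P||\xi|)$. Let $w$ be a small regular value of $P$, with preimages $w_1,\dots,w_n$. Lagrange interpolation gives
\[ q(z)=\sum_a\frac{q(w_a)}{P'(w_a)}\prod_{b\neq a}(z-w_b).\]
So the norm of the coefficient vector of $q$ satisfies $\|q\|^2\leq C\sum_a|q(w_a)/P'(w_a)|^2$. Changing variables,
\[ \int_{|P|\leq c\eps}|q(z)|^2\,dA(z)=\int_{|w|\leq c\eps}\sum_a\Big|\frac{q(w_a)}{P'(w_a)}\Big|^2dA(w)\geq c'\eps^2\|q\|^2 .\]
On $\{|P|\leq c\eps\}$ we have $r_\eps\geq c\eps^{-2}$, if $c$ is small. The term $O(|P||\xi|)$ contributes $O(\eps^{2/d})|\xi|^2$. Summing over the factors and using the compactness of $X$, we obtain $\|\xi\|_\eps\geq c|\xi|$. Now \eqref{eq:est} gives (a).

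(b) The derivative of $P(z)$ along the lift of $\RR_0$ is
\[ \sum_a\big(v(t,z)-v(t,z_a)\big)\prod_{b\neq a}(z-z_b).\]
Since $v$ is Lipschitz, we obtain
\begin{equation}\label{eq:key}
|\nabla_{\wt\RR_0}\sigma|\leq C|\sigma| .
\end{equation}
Hence $\|\RR_0\|_\eps\leq C\eps^{1/d}$. Apply \eqref{eq:est} to the vertical vector $\xi=\RR_0-\RR_\eps$:
\[ \tfrac12\|\xi\|_\eps^2\leq\Omega_\eps(\xi,\jj\xi)=\Omega_\eps(\RR_0,\jj\xi)\leq C\eps^{1/d}\|\xi\|_\eps .\]
So $|\xi|\leq C\|\xi\|_\eps\leq C\eps^{1/d}$.

(c) Near an orbit set, and for small $\eps$, the form $\Theta_\eps$ is the pull-back by $P$ of a radial $2$--form $\nu_\eps$ on $\C$ of total mass one. So $\Omega_\eps$ is a sum of terms $\omega_\eps+dH\wedge dt$, one for each factor. Here $\omega_\eps$ is a K\"ahler form independent of $t$, and
\[ H=\int_{\C}\Big(\sum_{P(z)=w}h(z)\Big)\nu_\eps(w).\]
In an elliptic factor $H=0$, so $\RR_\eps=\del_t=\RR_0$. In a hyperbolic factor, $\sum_{P(z)=w}z^2$ is a polynomial in $w$. By the mean value property, $H$ is a fixed non-zero multiple of $\im\sum_az_a^2$.

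If the hyperbolic multiplicity is one, then $\omega_\eps$ is the standard form and $H=h$, so again $\RR_\eps=\RR_0$. If it is at least two, then $p_2$ is a holomorphic coordinate on the factor. The flow of $H$ is then a constant multiple of the gradient flow of $\operatorname{Re}p_2$, which has no critical points. This function is invariant under $z\mapsto\pm z$. Its sum over the discs of the tube is therefore well defined and strictly monotone along $\RR_\eps$. So there are no closed orbits near an inadmissible orbit set.

By (b), closed orbits of $\RR_\eps$ of class $\Gamma$ subconverge, as $\eps\to0$, to closed orbits of $\RR_0$. These are orbit sets by Lemma \ref{lem:taut}, and (c) follows.

(d) The class of $\Theta_\eps$ is dual to the universal divisor. So on a loop of sections, $\int u^*\Omega_\eps=\langle[\omega],Z_u\rangle$. By Lemma \ref{lem:index}, $\Omega_\eps$ is monotone with a constant independent of $\eps$. It remains to bound the integral on one fixed section for each pair of generators. By Stokes' theorem it is $\int u^*\Theta\wedge\omega$ plus boundary terms $\pm\int_Y(1-b_\eps)\vartheta\wedge\omega$. These are bounded by \eqref{eq:key}.
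\end{proof}

\section{The isomorphism for fibrations}\label{sec:iso}

Let $\eps_k\to0$. Perturb $\Omega_{\eps_k}$ by a small generic Hamiltonian, vanishing near the admissible orbit sets, so that all solutions of \eqref{eq:floer} are transversely cut out \cite{FHS}. Write $\RR_k$ for the resulting vector fields. We keep the integrable structure $\jj$, and take the perturbations so small that $\RR_k\to\RR_0$ uniformly and no new orbits appear.

In case (N) there are no $\jj$--holomorphic spheres in the fibres of $X$. A sphere would map to a point of the Jacobian, hence lie in a linear system, contrary to Lemma \ref{lem:choice}(a). So in both cases the data are regular, and by Lemma \ref{lem:stable} they compute $QFH(Y,f,\s)$. The generators are the admissible orbit sets. It remains to compare the differentials.

\begin{lemma}\label{lem:compact}
Let $u_k$ be index one solutions for $\RR_k$ from $\x$ to $\y$. After translation, a subsequence converges in $W^{1,p}$ to the section of one of the currents of Proposition \ref{prop:J}.
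\end{lemma}

\begin{proof}
By Proposition \ref{prop:smooth}(a) and (d), the integrals $\int|\del_su_k|^2$ are bounded. The graphs of the $u_k$ are holomorphic for almost complex structures on $\R\times X$ which converge in $C^0$, and their areas are locally bounded. Gromov compactness holds under $C^0$ convergence \cite{IS}. So any sequence of translates subconverges, in $W^{1,p}_{\rm loc}$ away from finitely many points, to a solution for $\RR_0$ with $\jj$--holomorphic bubbles in the fibres.

In particular, fix small disjoint neighbourhoods of the orbit sets. There is $\hbar>0$ such that, for large $k$, the loop $u_k(s,\cdot)$ lies in one of them whenever the energy on $[s-1,s+1]\times S^1$ is below $\hbar$. Only boundedly many disjoint such cylinders can carry more energy. So a subsequence converges to a finite chain of solutions joining orbit sets, together with bubbles, and the total homology class is preserved.

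By Lemma \ref{lem:taut} the levels of the chain are holomorphic currents $\mathcal C^i$. The bubbles represent $n[\Sigma]$, where $n\geq0$, and $n=0$ only if there are none. By Lemma \ref{lem:index},
\[ 1=\sum_iI(\mathcal C^i)+2en .\]
In case (N) there are no bubbles, and in case (P) property (H) forces $n=0$. By (H) again, exactly one level is non-constant, and it has $I=1$.

After translation, therefore, $u_k$ stays near $\x$ or $\y$ outside a fixed compact set. There it solves a fixed non-degenerate linear equation, so it decays at a uniform exponential rate.
\end{proof}

\begin{lemma}\label{lem:count}
Let $u_0$ be the section of one of the currents $C_0\sqcup C_1$ of Proposition \ref{prop:J}. Every sufficiently small neighbourhood of $u_0$ contains, for large $k$, an odd number of solutions for $\RR_k$ modulo translation.
\end{lemma}

\begin{proof}
\emph{Reduction to a degree.} Choose a smooth section $C^0$--close to $u_0$ and equal to $\x$ and $\y$ near the ends. Choose fibrewise holomorphic charts centred on it, depending smoothly on $\zeta$ and given by the $p_k$ near the ends. In these charts equation \eqref{eq:floer} for $\RR_k$, including $k=0$, reads
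\[ \mathcal F_k(\xi)=\delbar\xi+B_k(\zeta,\xi)=0,\qquad \mathcal F_k:W^{1,p}\to L^p .\]
The $B_k$ are continuous and converge uniformly to $B_0$. Outside a compact set of $\zeta$ they are all equal and linear in $\xi$. So each $\mathcal F_k$ is the sum of a fixed linear Fredholm operator and a compact continuous map. The index is one by Lemma \ref{lem:index}.

Let $\xi_0$ represent $u_0$. Choose a functional $\ell$, given by pairing with a smooth compactly supported section, which is non-zero on $\del_su_0$. Let $\mathcal B$ be a small closed ball around $\xi_0$ in the hyperplane $\ell(\xi-\xi_0)=0$. By Lemma \ref{lem:taut} and Proposition \ref{prop:J}, $\xi_0$ is the only zero of $\mathcal F_0$ in $\mathcal B$. So the mod $2$ Leray--Schauder degree of $\mathcal F_0|_{\mathcal B}$ is defined. For large $k$ it equals the degree of $\mathcal F_k|_{\mathcal B}$.

The zeros of $\mathcal F_k$ in $\mathcal B$ are regular and converge to $\xi_0$. Along the translates of a solution near $u_0$, the function $\ell$ is $C^1$--close to its value along the translates of $u_0$. So each nearby solution has exactly one translate in $\mathcal B$. Thus the degree is the count we want. It is one if $\mathcal F_0$ is Fr\'echet differentiable at $\xi_0$ with surjective derivative. Indeed, the kernel is then spanned by $\del_su_0$, and the derivative is invertible on the hyperplane.

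\emph{Differentiability.} Along $u_0$, the field $\RR_0$ is smooth except at the finitely many branch values of $C_1$. This is because $C_0$ and $C_1$ are disjoint, and the multiple components of $C_0$ are elliptic. At a branch point two points $z\pm w$ collide. In the coordinates $z$ and $w^2$, the components of $\RR_0$ are
\[ \tfrac12\big(v(z+w)+v(z-w)\big),\qquad w\big(v(z+w)-v(z-w)\big).\]
These are smooth even functions of $w$, hence Lipschitz functions of $w^2$. So $B_0(\zeta,\cdot)$ is uniformly Lipschitz near $\xi_0(\zeta)$, and differentiable there for almost every $\zeta$. Since $W^{1,p}\subset C^0$, dominated convergence shows that $\mathcal F_0$ is differentiable at $\xi_0$. Its derivative $\mathcal D$ is a Cauchy--Riemann operator with bounded coefficients.

\emph{Surjectivity.} The range of $\mathcal D$ is closed. So it suffices to solve $\mathcal D\xi=\nu$ for smooth $\nu$ with compact support away from the branch values. Since $C_0\cap C_1=\emptyset$, the equation splits into a part for $C_0$ and a part for $C_1$. Addition of divisors is smooth, so it carries decaying solutions of the two parts to a decaying solution of the whole.

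The operator for $C_0$ is translation invariant with non-degenerate asymptotic operator, hence invertible. Away from the branch points, the operator for $C_1$ is the normal operator $D^N$. As $C_1$ is regular, there is a smooth, exponentially decaying normal section solving the equation.

We check that this section gives a $W^{1,p}$ section of $u_0^*T^vX$ across a branch value. Parametrize $C_1$ by $\zeta=\zeta_0+w^2$ and $z=z(w)$, with $z(0)=0$. The vertical representative of a smooth normal section has the form $a(w)/w+O(1)$, with $a$ smooth. The induced variations of $p_1$ and $p_2$ are
\[ \frac{a(w)-a(-w)}{w}+O(1),\qquad 2\,\frac{z(w)a(w)-z(-w)a(-w)}{w}+O(1).\]
Both are bounded. A bounded solution on a punctured disc extends to a $W^{1,p}$ solution, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{cor:sal}]
By Lemmas \ref{lem:compact} and \ref{lem:count}, for large $k$ the Floer differential for $\RR_k$ equals the count of Proposition \ref{prop:J}. This proves the theorem. The corollary follows from the theorem of Lee and Taubes.
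\end{proof}

Together with \eqref{eq:known}, this proves Theorem \ref{main} for $m=0$.

\section{The isomorphism for broken fibrations}\label{sec:broken}

\subsection{Spiralling Lagrangians}

We will apply the next lemma twice, once to $QFH'$ and once to a Heegaard diagram. In the second application the monotonicity constant is positive.

Let $L$, $W$ and $L_N$ be closed connected Lagrangians in a closed symplectic manifold $\mathcal P$, with $L$ transverse to $W$. Let $\wt{\mathcal P}\to\mathcal P$ be an infinite cyclic cover, and let $\wt L,\wt W,\wt L_N$ be components of the preimages. Assume:
\begin{itemize}
\item[(i)] $\wt L\to L$ is a diffeomorphism;
\item[(ii)] $\wt L_N\to\wt W$ in $C^\infty$ on compact subsets of $\wt{\mathcal P}$, as $N\to\infty$;
\item[(iii)] a compact connected submanifold $Z$ lies in $\wt W$ and in every $\wt L_N$, and $\pi_1(Z)$ maps onto their fundamental groups.
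\end{itemize}
A path from $\wt L$ to $Z$ determines a component $\cc$ of the space of paths from $L$ to $W$. It also determines a component $\cc_N$ of the space of paths from $L$ to $L_N$.

\begin{lemma}\label{lem:spiral}
Suppose that $\cc$ is monotone, that $J$ is regular for it, and that $J_N\to J$. For large $N$, the component $\cc_N$ is monotone. Its generators and index one strips correspond bijectively to those of $\cc$, and corresponding ones are close.
\end{lemma}

\begin{proof}
By (i), the paths in $\cc_N$ lift uniquely to paths from $\wt L$ to $\wt L_N$, and likewise for $\cc$. By (iii), every loop in $\cc_N$ is homotopic to one with boundary on $\wt L$ and $Z$. That is also a loop in $\cc$, with the same area and, by (ii), the same index. So $\cc_N$ is monotone.

Since $\wt L$ is compact, (ii) gives a bijection between $\wt L\cap\wt L_N$ and $\wt L\cap\wt W$. By (iii) it respects the components. Index one strips in $\cc_N$ therefore have energy bounded independently of $N$.

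We claim that their lifts stay in a fixed compact set. On any given compact set, and for $N$ large, the monotonicity lemma for $J_N$--curves with boundary on $\wt L$ and $\wt L_N$ holds with constants independent of the set \cite{Sik}. This follows from (ii), because $\wt W$ covers a compact Lagrangian. The graph of a strip over $[s-1,s+1]\times[0,1]$ has bounded area. The path $\{s\}\times[0,1]$ starts on the compact set $\wt L$. If it reached distance $n$ from $\wt L$, the graph would have area at least $cn-C$. This proves the claim.

Gromov compactness and the implicit function theorem now apply as in Lemma \ref{lem:stable}.
\end{proof}

\subsection{Removing a pair of critical points}

Suppose that $m\geq1$ and that $f$ has torsion cores. Let $(Y_N,f_N)$ be the broken fibration with vanishing cycles $\alpha_1,\dots,\alpha_{m-1}$ and gluing map $\phi\circ\tau_{\alpha_m}^N$. Let $T\subset Y_0$ be a product neighbourhood of $\alpha_m$, an annulus in a fibre times an interval.

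Both $Y$ and $Y_N$ are obtained by replacing $T$. For $Y$ we insert a standard piece $T_\infty$, containing an index $2$ point followed by an index $1$ point. For $Y_N$ we insert the mapping cylinder $T_N$ of the $N$th power of the twist. The common exterior $Y^\circ$ is the complement of $K_m$, and $\mu=\alpha_m$ is its meridian.

Since $K_m$ is torsion, there is a class $\varsigma\in H^1(Y^\circ;\Q)$ with $\varsigma(\mu)=1$. With $\mu$ suitably oriented, its value on the filling slope of $Y_N$ is $N+q$ for a fixed rational $q$. For large $N$ this is non-zero, so $H_2(Y^\circ)\to H_2(Y_N)$ is onto. Hence $K_1,\dots,K_{m-1}$ have zero intersection with $H_2(Y_N)$. That is, $f_N$ has torsion cores.

\begin{proposition}\label{prop:step}
Let $d>m$ and assume (P) or (N). For large even $N$ there is a spin$^c$ structure $\s_N$ on $Y_N$, with the same $d$, such that for suitable choices the complex for $QFH'(Y,f,\s)$ is that for $QFH'(Y_N,f_N,\s_N)$, and
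\[ HF^\pm(Y,\s)\simeq HF^\pm(Y_N,\s_N).\]
\end{proposition}

\begin{proof}
\emph{Step 1: the symmetric products.} Let $\Sigma'$ be the minimal fibre of $f_0$, and put $B=\sym^{d-m+1}(\Sigma')$. The first $m-1$ correspondences on the two sides give bundles $\rho:C_*\to B$ and $\rho':C'_*\to B$, with $C_*,C_*'\subset M$. Use the same vanishing cycle $V\subset B$ for the last correspondence on both sides.

A neighbourhood $\mathcal U=\{|r|\leq\delta\}$ of $V$ has a Hamiltonian circle action with moment map $r$, and $V=\{r=0\}$. Write $\theta\cdot b$ for the action of $\theta\in\R/\Z$ on $b\in\mathcal U$. Then
\[ W=\{(x,x'):\rho(x)\in V,\ \rho'(x')=\theta\cdot\rho(x)\text{ for some }\theta\}.\]
Thus $W=Z\times S^1$, where $Z$ is the slice $\theta=0$.

Take $\tau_V(b)=h(r)\cdot b$ on $\mathcal U$, and the identity elsewhere. Here $h$ is a monotone function going from $0$ to $1$ across $\mathcal U$, with $h(0)=\frac12$ and $h'(0)\neq0$. By (V3), the Lagrangian for $f_N$ can be taken to be
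\[ L_N=\{(x,x'):\rho'(x')=\tau_V^N\rho(x)\}.\]
For even $N$ it contains $Z$.

Restrict $\varsigma$ to $\Sigma$, and regard it as a class on $M$. Represent $\mathrm{pr}_2^*\varsigma-\mathrm{pr}_1^*\varsigma$ by a closed $1$--form $a$ on $\mathcal P=M^-\times M$. Let $\wt{\mathcal P}$ be the infinite cyclic cover on which $a$ has a proper primitive $G$. Since $a$ is exact on $L$, condition (i) holds.

The restrictions of $\varsigma$ to the copies of $\Sigma'$ on the two sides of $T$ both take the value $1$ on $\alpha_m$, and they agree on the complement of $\alpha_m$. So they differ by a multiple of the class dual to $\alpha_m$. By (V2), this has two consequences.
\begin{itemize}
\item The form $a$ is exact on the part of $L_N$ over $B\setminus\mathcal U$, which does not depend on $N$.
\item The form $a-d\theta$ is exact on the fixed compact manifold of pairs with $\rho(x)\in\mathcal U$ and $\rho'(x')=\theta\cdot\rho(x)$.
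\end{itemize}
So $\wt W=Z\times\R$. Also $\wt L_N$ is the cyclic cover of $L_N$ dual to the hypersurface $Z$, and its deck transformation shifts $G$ by $N+q$.

Choose $\wt W$ so that the component $\s$ lifts, and choose $\wt L_N$ to contain $Z\times\{0\}$. On the copy of the twisting region that contains $Z\times\{0\}$, we have $G=Nh(r)-N/2+O(1)$. Everywhere else on $\wt L_N$ we have $|G|\geq N/2-O(1)$. In that copy $\wt L_N$ is given by $r=h^{-1}(\frac12+\theta/N)$, which converges to $r=0$ for bounded $\theta$. This proves (ii).

Since $d-m+1\geq2$, we have $\pi_1(B)=H_1(\Sigma')$. Now $L_N$ fibres over $B$ with connected fibres, and $Z$ is the preimage of $V$. So (iii) follows from (V2).

Lemma \ref{lem:spiral}, with generic $J_N\to J$, identifies the complex for $QFH'(Y,f,\s)$ with that for $QFH'(Y_N,f_N,\s_N)$. Here $\s_N$ is the label of $\cc_N$.

\emph{Step 2: the Heegaard diagrams.} After stabilizing, choose a pointed Heegaard diagram $(H,\mathbf a,\mathbf b,z)$ of $Y_0$, of genus $n\geq3$, as follows. The solid torus $T$ is a product neighbourhood of an annulus in $H\setminus\{z\}$ with core $\mu$. The curve $b_1$ crosses this annulus once, and $b_2,\dots,b_n$ miss it. Replacing $b_1$ by $\mu$ gives a diagram for $Y$. Twisting $b_1$ along $\mu$ gives a diagram for $Y_N$.

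Wind the $\mathbf a$ curves until the diagram for $Y$ is strongly $\s$--admissible \cite[\S5]{OS}. By Farkas' lemma this is equivalent to the existence of an area form of total area one in which every periodic domain $P$ has area $\frac12\langle c_1(\s),P\rangle$. Give $\sym^n(H)$ the corresponding symplectic form of \cite{P3}, which is the product form away from the diagonal. Then the component $\s$ is monotone.

The class $\varsigma$ restricts to a class on $H$ which vanishes on $\mathbf a$ and on $b_2,\dots,b_n$. It is $1$ on $\mu$, and $\pm(N+q)$ on the twisted curve. Take the associated cyclic cover of $\sym^n(H)$. The torus of $\mathbf a$ lifts to it. As in Step 1, the lifted twisted tori converge to the lift of $\mu\times b_2\times\dots\times b_n$. Condition (iii) holds with $Z=\{\text{point}\}\times b_2\times\dots\times b_n$.

Lemma \ref{lem:spiral} gives a spin$^c$ structure $\s_N'$ on $Y_N$, and bijections of generators and strips which preserve $n_z$. The diagram for $Y_N$ is strongly $\s_N'$--admissible, because $\cc_N$ is monotone. So $CF^\pm(Y,\s)\simeq CF^\pm(Y_N,\s_N')$.

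We may also translate $\wt L_N$ by a fixed deck transformation preserving $\wt W$. So, for any fixed integer $k$ and large $N$,
\begin{equation}\label{eq:shift}
HF^\pm(Y,\s)\simeq HF^\pm(Y_N,\s_N'+kPD[\mu]).
\end{equation}

\emph{Step 3: the spin$^c$ structures.} It remains to show that $\s_N-\s'_N$ is a multiple of $PD[\mu]$ with coefficient bounded independently of $N$.

Consider pairs $(v,\Gamma)$ on $Y$ of the following kind. The vector field $v$ is the standard gradient on $T_\infty$. The chain $\Gamma$ meets $T_\infty$ in two fixed flow lines, one from the bottom annulus to the first critical point and one from the second critical point to the top annulus. Define a pair $(v,\Gamma)_N$ on $Y_N$ by inserting the standard field on $T_N$, and an arc which crosses $T_N$ where half of the twisting has taken place.

In Step 1, represent $\s$ by a path ending at a point of $Z$ whose divisor in $\sym^{d-m}(\Sigma_{\min})$ avoids the node. The associated pair $(v,\Gamma)$ is of this kind. At such a divisor, the normal coordinates in (V3) can be taken to be the coordinates $z_1,z_2$ of the Lefschetz fibration at the node. Along a horizontal path starting on $V$ and lying over $N$ turns of the base, each of $z_1,z_2$ turns $N/2$ times. The other points of the divisor stay away from the node. So $\s_N$ is represented by $(v,\Gamma)_N$, up to a bounded multiple of $\mu$.

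In Step 2, take the Morse function of the diagram for $Y_0$ and insert $T_\infty$. The new index $1$ point cancels the critical point of $b_1$, along the flow line through $\mu\cap b_1$. This cancellation gives our diagram for $Y$. So $\s$ is represented by a pair $(v',\Gamma')$, where $\Gamma'$ consists of that flow line, the flow lines of a generator, and the reversed flow line through $z$. This pair is also of the above kind. The corresponding generator for $Y_N$ lies a bounded number of turns from the middle of the spiral. So $\s_N'$ is represented by $(v',\Gamma')_N$, up to a bounded multiple of $\mu$.

The pairs $(v,\Gamma)$ and $(v',\Gamma')$ agree on $T_\infty$, so their difference is a class in $H_1(Y^\circ)$. Its image in $H_1(Y)$ is zero, because both represent $\s$. It is therefore $k_0[\mu]$, for an integer $k_0$ independent of $N$. The difference of $(v,\Gamma)_N$ and $(v',\Gamma')_N$ is the image of the same class. The proposition now follows from \eqref{eq:shift}, applied to finitely many values of $k$.
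\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $m$. The case $m=0$ was proved in Section \ref{sec:iso}. For $m\geq1$, the broken fibration $f_N$ has torsion cores, the same $g$ and $d$, and $m-1$ in place of $m$. So Proposition \ref{prop:step} gives the inductive step. When $e=1$, we move $L$ by a Hamiltonian isotopy so that the complex has at least one generator. The equality of complexes then also shows that the obstruction to $\del^2=0$ vanishes.
\end{proof}

\subsection{Existence of broken fibrations with torsion cores}

\begin{proposition}\label{prop:cores}
Every broken fibration can be changed into one with torsion cores, keeping $\Sigma_{\min}$ fixed, by creating one cancelling pair of critical points and sliding handles.
\end{proposition}

\begin{proof}
Let $A\subset H_1(\Sigma)$ be the span of the $\alpha_i$. Write $A^\perp=A\oplus H'$, with $H'=H_1(\Sigma_{\min})$, and put $\Pi=H_2(Y)/\Z[\Sigma]$.

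Cut $Y$ along $\Sigma$, and intersect a surface $S$ with the two resulting copies of $\Sigma$. By Mayer--Vietoris this gives two primitive embeddings $\iota_0,\iota_1:\Pi\to A^\perp$ with the same $H'$--component. The coefficient of $\alpha_i$ in $\iota_0(S)-\iota_1(S)$ is $\pm K_i\cdot S$. So the cores are torsion if $\iota_0=\iota_1$.

Sliding the $1$--handles of one compression body, over each other and over $\Sigma_{\min}$, changes $\iota_1$ by an automorphism of $A^\perp$. Together with reorderings and reversals of the handles, such slides realize every automorphism which preserves $A$ and is the identity on $A^\perp/A$.

Dually, we have two surjections $A^*\oplus H'^*\to\Pi^*$ which agree on $H'^*$. They induce two surjections from $A^*$ to $Q=\Pi^*/\operatorname{im}H'^*$. The group $Q$ is generated by $m$ elements and depends only on $(Y,\Sigma_{\min})$.

After one stabilization, $A^*$ has rank $m+1$. By Smith normal form, any two surjections from $\Z^{m+1}$ to an abelian group with $m$ generators differ by an element of $GL_{m+1}(\Z)$. After applying this element, the difference of our two maps on $A^*$ takes values in the image of $H'^*$. It lifts to a homomorphism $A^*\to H'^*$. These two corrections give an automorphism of the permitted kind which makes $\iota_0=\iota_1$.
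\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Choose a primitive class in $H_2(Y)$ on which $c_1(\s)$ is positive, and represent it by a connected surface of genus at least one. There is a broken fibration with this surface as $\Sigma_{\min}$, and by Proposition \ref{prop:cores} there is one with torsion cores. Then (P) holds, and $d-m=e+g(\Sigma_{\min})-1\geq1$. Apply Theorem \ref{main}.
\end{proof}

\section{Discussion}\label{sec:disc}

One expects Theorem \ref{main} to hold for every broken fibration. We have not proved this when $b_1(Y)>1$ and the cores cannot be chosen torsion. In that case the diagonal does not lift to the cover used in Proposition \ref{prop:step}. By Proposition \ref{prop:cores}, the hypothesis could be removed in case (P) if $QFH'$ were known to be invariant under stabilization and handle slides. The commutativity of correspondences needed for handle slides was conjectured in \cite{P1}. It is part of a programme of Lekili and Perutz described in \cite{Aur}.

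We also say nothing about the range $g/2\leq d\leq g-1$, where bubbling is not controlled by the arguments used here. Reversing the orientation of $S^1$ changes the sign of $e$. So every spin$^c$ structure with $e\neq0$ is in case (P) for one of the two orientations.

Finally, Theorem \ref{main} is an isomorphism of vector spaces over $\Z_2$. We have not compared orientations, $U$--actions or cobordism maps. The last of these would be needed to identify the Lagrangian matching invariants of $4$--manifolds with those of Ozsv\'ath and Szab\'o.

\end{document}
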